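\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}
\hypersetup{linkcolor=red,citecolor=blue,colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Cov}{\textup{Cov}}
\newcommand{\off}{\textup{ off }}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\ee}{\mathbf{e}}

\title{Near-critical sharpness for Bernoulli and FK percolation}
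\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study percolation on an infinite, locally finite, transitive graph, and write $\theta_n(p)$ for the one-arm probability at distance $n$. For Bernoulli percolation, we prove that
\[
\forall \alpha>\tfrac12,\ \forall m,n\ge 1,\quad \theta_{2n}\big(p(1-\theta_m(p))^{\alpha}\big)\le 2\alpha\,\frac{\theta_n(p)}{(2\alpha)^{n/m}},
\]
and that the threshold $1/2$ is optimal. Vanneuville proved an estimate of this form with $\alpha=2$, and the method of Duminil-Copin and Tassion covers $\alpha>1$. Our proof is a short induction on the edges. It also shows that $1-\theta(p)\le(1-p\theta(p))^{1/p_c}$ for $p>p_c$. Near $p_c$, this doubles the best known mean-field lower bound, and the new constant is optimal.

We then extend Vanneuville's estimate to FK percolation, with constants that depend neither on the graph nor on the cluster weight $q\ge1$. The main tool is an OSSS inequality with a boundary term.
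\end{abstract}

\section{Introduction}

\subsection{Sharpness of the phase transition}

Throughout, $\calG=(\calV,\calE)$ is a connected, infinite, locally finite and vertex-transitive graph with a root $0$. We write $|v|$ for the graph distance from $0$ to $v$, and $|e|=\max\{|v|,|w|\}$ for an edge $e=\{v,w\}$. For $n\ge0$, set
\[
B_n=\{v:|v|\le n\},\qquad S_n=\{v:|v|=n\},\qquad \calE_n=\{e:|e|\le n\}.
\]
Under $\Pro_p$, the edges are open independently with probability $p$. The event that an open path joins two sets of vertices $K$ and $W$ is denoted by $\{K\leftrightarrow W\}$. We set
\[
\theta_n(p)=\Pro_p[0\leftrightarrow S_n],\qquad \pi_n(p)=1-\theta_n(p),\qquad \theta(p)=\lim_{n\to\infty}\theta_n(p),
\]
and $p_c=\inf\{p:\theta(p)>0\}$. One-arm probabilities at non-positive parameters are taken to be $0$ for $n \ge 1$.

Our starting point is the main theorem of Vanneuville \cite{Van22}: for all $p$ and all $m,n\ge1$,
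\begin{equation}\label{eq:van}
\theta_{2n}\big(p-2\theta_m(p)\big)\le 4\log 2\,\frac{\theta_n(p)}{2^{n/m}}.
\end{equation}
The proof in \cite{Van22} allows the slightly larger parameter $p\pi_m(p)^2$ on the left. So lowering $p$ by a multiple of $\theta_m(p)$ brings the correlation length down to order $m$. We improve \eqref{eq:van} in two ways: we find the optimal multiple, and we treat FK percolation, which is left open in \cite{Van22}.

For $p\in(0,1)$ and $u\in[0,\infty]$, let
\[
\Psi_p(u)=-\log\big(1-p+pe^{-u}\big).
\]
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $p\in(0,1)$, $m\ge1$ and $\lambda>1$, and put $u=-\lambda\log\pi_m(p)$. If $0\le p'\le\Psi_p(u)/u$, then
\[
\forall n\ge0,\quad \theta_{n+m}(p')\le\frac{\theta_n(p')}{\lambda}.
\]
\end{theorem}

To read this statement, note that $\Psi_p(0)=0$ and that
\[
\Psi_p'(u)=\frac{pe^{-u}}{1-p+pe^{-u}}
\]
is positive and strictly decreasing. Hence $\Psi_p$ is increasing and strictly concave, and $\Psi_p(u)/u$ decreases strictly from $p$ to $0$. The bound $\Psi_p'(s)\ge pe^{-s}$ with Jensen's inequality, and Taylor's formula, give respectively
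\begin{equation}\label{eq:psi}
\frac{\Psi_p(u)}{u}\ge pe^{-u/2}\qquad\text{and}\qquad \frac{\Psi_p(u)}{u}=p-\frac{p(1-p)}{2}\,u+O(u^2),
\end{equation}
where the error term is uniform in $p$.

\begin{corollary}\label{cor:alpha}
For all $\alpha>1/2$, $p\in(0,1)$ and $m,n\ge1$,
\[
\theta_{2n}\big(p\pi_m(p)^\alpha\big)\le 2\alpha\,\frac{\theta_n(p)}{(2\alpha)^{n/m}}.
\]
\end{corollary}

\begin{proof}
By \eqref{eq:psi}, Theorem \ref{thm:main} applies with $\lambda=2\alpha$ and $p'=p\pi_m(p)^\alpha$. We use it $\lfloor n/m\rfloor$ times and get $\theta_{2n}(p')\le\lambda^{1-n/m}\theta_n(p')\le\lambda^{1-n/m}\theta_n(p)$.
\end{proof}

The case $\alpha=1$ already contains \eqref{eq:van}, since $p\pi_m(p)\ge p-\theta_m(p)$ and $2<4\log2$. In the other direction, if $\alpha<1/2$ then the parameter $p\pi_m(p)^\alpha$ can be supercritical, see Section \ref{sec:trees}.

\begin{remark}\label{rk:DT}
The strongest estimate of this kind that we can extract from earlier work comes from Duminil-Copin and Tassion \cite{DT16,DT17}. Let $\varphi_p(S)$ be the expected number of open edges $\{x,y\}$ such that $y\notin S$ and $x$ is joined to $0$ inside $S$, and let $\varphi(p)$ be its minimum over $0\in S\subset B_{m-1}$. Their arguments give
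\[
\theta_{n+m}(p)\le\varphi(p)\theta_n(p)\qquad\text{and}\qquad p(1-p)\,\theta_m'(p)\ge\varphi(p)\pi_m(p).
\]
Integrating the second inequality, much as in \cite{EGPS25}, one obtains the conclusion of Theorem \ref{thm:main} for $p'\le\Psi_p'(u)$. We replace this final slope of $\Psi_p$ by the mean slope $\Psi_p(u)/u$. The latter is always strictly larger, and for small $u$ its distance to $p$ is asymptotically half as large. In Corollary \ref{cor:alpha}, this is the difference between $\alpha>1$ and $\alpha>1/2$.
\end{remark}

Theorem \ref{thm:main} yields sharpness of the phase transition. The first item below is the theorem of Menshikov \cite{Men86} and Aizenman--Barsky \cite{AB87}. The second one is new as far as we know.

\begin{theorem}\label{thm:sharp}
Let $p\in(0,1)$.
\begin{itemize}
\item If $p<p_c$, then $\theta_n(p)$ decays exponentially in $n$.
\item If $p>p_c$, then $1-\theta(p)\le\big(1-p\theta(p)\big)^{1/p_c}$.
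\end{itemize}
\end{theorem}

\begin{proof}
If $p<p_c$, pick $\tilde p\in(p,p_c)$. Since $\pi_m(\tilde p)\to1$, we have $p\le\tilde p\,\pi_m(\tilde p)$ for some $m$, and Corollary \ref{cor:alpha} with $\alpha=1$ concludes.

If $p>p_c$, then $0<\theta(p)<1$. With $u$ as in Theorem \ref{thm:main}, there is no percolation at the parameter $\Psi_p(u)/u$, which is therefore at most $p_c$. Letting $\lambda\downarrow1$ and $m\to\infty$, we get
\begin{equation}\label{eq:mf}
\frac{\log(1-p\theta(p))}{\log(1-\theta(p))}\le p_c,
\end{equation}
which is the second item.
\end{proof}

\begin{remark}\label{rk:mf}
For real $b>1$ and $p\in(1/b,1)$, let $\vartheta_b(p)$ be the unique solution in $(0,1)$ of $1-\vartheta=(1-p\vartheta)^b$. When $b$ is an integer, this is the percolation probability of the rooted $b$-ary tree, whose critical point is $1/b$. The left-hand side of \eqref{eq:mf} is decreasing in $\theta(p)$, so the second item says that
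\[
\theta(p)\ge\vartheta_{1/p_c}(p).
\]
In other words, a transitive graph percolates at least as much as the tree with the same critical point. By \eqref{eq:psi}, this implies
\begin{equation}\label{eq:slope}
\theta(p)\ge1-\Big(\frac{p_c}{p}\Big)^2\qquad\text{and}\qquad \theta(p)\ge\big(2-o(1)\big)\frac{p-p_c}{p_c(1-p_c)}\quad\text{as }p\downarrow p_c.
\end{equation}
The earlier bounds are $\theta(p)\ge1-p_c/p$ \cite{CC87} and $\theta(p)\ge\frac{p-p_c}{p(1-p_c)}$ \cite{DT17}. With $u=-\log(1-\theta(p))$, the last one reads $\Psi_p'(u)\le p_c$, whereas \eqref{eq:mf} reads $\Psi_p(u)/u\le p_c$. So \eqref{eq:mf} is strictly stronger for every $p\in(p_c,1)$.
\end{remark}

\subsection{FK percolation and a covariance inequality}

Let $q\ge1$, $p\in(0,1)$ and $n\ge1$. The wired FK (or random-cluster) measure in $B_n$ gives to $\omega\in\{0,1\}^{\calE_n}$ a probability proportional to
\[
q^{k_n(\omega)}\prod_{e\in\calE_n}p^{\omega_e}(1-p)^{1-\omega_e},
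\]
where $k_n(\omega)$ counts the open clusters once all the vertices of $S_n$ are identified. We write $\theta_n^q(p)$ for the probability of $\{0\leftrightarrow S_n\}$ under this measure, so that $\theta_n^1=\theta_n$. The critical point $p_c(q)$ is defined from $\lim_n\theta^q_n$ as above.

\begin{theorem}\label{thm:FK}
For all $q\ge1$, $p\in(0,1)$ and $m,n\ge1$,
\[
\theta^q_{2n}\big(p(1-172\,\theta^q_m(p))\big)\le\frac32\,\frac{\theta^q_n(p)}{(3/2)^{n/m}}.
\]
\end{theorem}

We have not tried to optimize these constants. One consequence is the inequality $\eta_1\nu\le1$ between the (wired) one-arm exponent and the correlation length exponent, which is obtained for $q=1$ in \cite{Van22}. It takes the following form, which does not presuppose that the exponents exist.

\begin{corollary}\label{cor:exp}
Let $q\ge1$ be such that $p_c(q)<1$, and suppose that $\theta_n^q(p_c(q))\le An^{-\eta}$ for some $A\ge1$, some $\eta>0$ and all $n\ge1$. Then there are $c,C>0$, depending only on $A$ and $\eta$, such that
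\[
\forall\varepsilon\in(0,p_c(q)),\ \forall n\ge1,\quad\theta^q_n(p_c(q)-\varepsilon)\le Cn^{-\eta}\exp(-c\,\varepsilon^{1/\eta}n).
\]
\end{corollary}

\begin{proof}
Take $m=\lceil(172A/\varepsilon)^{1/\eta}\rceil\le2(172A/\varepsilon)^{1/\eta}$, so that $172\,\theta^q_m(p_c(q))\le\varepsilon$. For $n\ge2$, apply Theorem \ref{thm:FK} at $p_c(q)$ with $\lfloor n/2\rfloor$ in place of $n$. The case $n=1$ is absorbed in $C$.
\end{proof}

Theorem \ref{thm:FK} rests on a general inequality. Let $E$ be a set of $N<\infty$ edges. A probability measure $\mu$ of full support on $\{0,1\}^E$ is \emph{monotonic} if $\mu[\omega_e=1\mid\omega_{|D}=x]$ is non-decreasing in $x$ for all $D\subset E$ and $e\notin D$. A \emph{decision tree} assigns to each $\omega$ an ordering $(e_1,\dots,e_N)$ of $E$ and a time $\tau\le N$, in such a way that $e_s$ and the event $\{\tau\ge s\}$ are determined by $(e_r,\omega_{e_r})_{r<s}$. The edges $e_1,\dots,e_\tau$ are said to be \emph{revealed}. The tree \emph{computes} a function $g$ if $g(\omega')=g(\omega)$ whenever $\omega'$ agrees with $\omega$ on the edges revealed for $\omega$.

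\begin{proposition}\label{prop:osss}
Let $\mu$ be monotonic and let $O\subset E$. Let $f:\{0,1\}^E\to\R$ be non-decreasing, and let $g:\{0,1\}^E\to[0,1]$ be computed by a decision tree that begins by revealing all the edges of $O$. Write $\delta_e$ for the $\mu$-probability that $e$ is revealed. Then
\[
\Cov_\mu(f,g)\le\Big(\mu[f\mid\omega_{|O}\equiv1]-\mu[f]\Big)+\sum_{e\notin O}\delta_e\,\Cov_\mu(f,\omega_e).
\]
\end{proposition}

For $O=\emptyset$, this is the OSSS inequality \cite{OSSS05} for monotonic measures, due to Duminil-Copin, Raoufi and Tassion \cite{DRT19}, in a two-function form as in \cite{Hut20}. The new feature is that the edges of $O$ are paid for all at once, by the effect of a change of boundary conditions. We will take for $O$ the layer next to the boundary, where the probabilities of being revealed are not small.

\subsection{Further remarks}

\begin{itemize}
\item Here is the idea behind Theorem \ref{thm:main}. Explore the cluster of $0$, and keep track of minus the logarithm of the conditional $\Pro_p$-probability that it avoids $S_m$. When the edges are sampled with parameter $p'$, this quantity does not increase on average, as long as the outcome of an edge affects it by at most $u$. An edge with a larger effect is not followed; if open, it starts a new generation. The mean number of such offspring is at most $1/\lambda$. Comparisons of this type with a branching process go back to Hammersley \cite{Ham57}, with a fixed set in place of our adaptive rule. Monitoring the effect of the next edge on a disconnection event is an idea of \cite{Van22,Van23}.

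\item Sharpness for FK percolation was proved in \cite{DRT19}. The small quantity in that proof is the average $\frac1m\sum_{k=0}^{m-1}\theta^q_k(p)$, with $\theta^q_0=1$. It is at least $1/m$, so it does not detect one-arm exponents larger than $1$; see \cite[Section 5]{Van23} for a discussion of this obstacle. Theorem \ref{thm:FK} goes further when $\theta_m^q$ is much smaller than this average, as is expected at criticality on $\Z^d$ for $q<2$ and $d$ large. The route of Remark \ref{rk:DT} needs a Simon--Lieb inequality, which is not available for general $q$.

\item We do not obtain optimal constants for $q>1$, and we do not expect the order $\theta_m^q$ to be optimal for $q\ge2$. For $q=2$, the Ising argument of \cite{DT16} involves the square of this quantity.
\end{itemize}

\paragraph{Organization of the paper.} Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}. In Section \ref{sec:FK} we deduce Theorem \ref{thm:FK} from Proposition \ref{prop:osss}, which is proved in Section \ref{sec:osss}. Section \ref{sec:trees} shows that the results on Bernoulli percolation are optimal.

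\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We prove a stronger statement that lends itself to induction. For $D\subset\calE$, let $\{K\leftrightarrow W\off D\}$ be the event that $K$ and $W$ are joined by an open path using no edge of $D$. Paths of length zero are allowed.

Fix $p\in(0,1)$, $u>0$, $p'\in[0,\Psi_p(u)/u]$, $m\ge1$ and $n\ge0$. For $K\subset B_m$ and $D\subset\calE_m$, set
\[
P(K,D)=\Pro_{p'}[K\leftrightarrow S_{n+m}\off D]\qquad\text{and}\qquad H(K,D)=-\log\Pro_p[K\nleftrightarrow S_m\off D].
\]
Note that $H(K,D)$ is finite if $K\subset B_{m-1}$ and infinite otherwise.

\begin{lemma}\label{lem:ind}
Let $c=\theta_n(p')/u$. For all $K\subset B_{m-1}$ and $D\subset\calE_m$,
\[
P(K,D)\le c\,H(K,D).
\]
\end{lemma}

Theorem \ref{thm:main} is the case $K=\{0\}$, $D=\emptyset$ and $u=-\lambda\log\pi_m(p)$.

\begin{proof}
We argue by induction on the cardinality of $\calE_m\setminus D$. If every edge between $K$ and its complement belongs to $D$, then $P(K,D)=0$ and there is nothing to prove. All these edges lie in $\calE_m$, so this covers the case $D=\calE_m$.

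Otherwise, choose $e=\{x,y\}\notin D$ with $x\in K$ and $y\notin K$. Then $y\in B_m$. Let $P_0,H_0$ be the values of $P,H$ at $(K,D\cup\{e\})$, let $P_1,H_1$ be their values at $(K\cup\{y\},D\cup\{e\})$, and let $w=H_1-H_0\in[0,\infty]$. Conditioning on the state of $e$ gives
\[
P(K,D)=(1-p')P_0+p'P_1\qquad\text{and}\qquad e^{-H(K,D)}=(1-p)e^{-H_0}+pe^{-H_1}.
\]
The second identity can be written as
\begin{equation}\label{eq:rec}
H(K,D)=H_0+\Psi_p(w).
\end{equation}
We distinguish two cases.
\begin{itemize}
\item Suppose that $w\le u$. Then $H_1$ is finite, so $y\in B_{m-1}$ and the induction hypothesis gives $P_0\le cH_0$ and $P_1\le cH_1$. By concavity, $\Psi_p(w)\ge w\,\Psi_p(u)/u\ge p'w$. Therefore
\[
P(K,D)\le c\,(H_0+p'w)\le c\,\big(H_0+\Psi_p(w)\big).
\]
\item Suppose that $w>u$. Since $y$ is at distance at least $n$ from $S_{n+m}$, a union bound and transitivity give
\begin{equation}\label{eq:union}
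P_1-P_0\le\Pro_{p'}[y\leftrightarrow S_{n+m}\off\{e\}]\le\theta_n(p')=cu.
\end{equation}
The induction hypothesis gives $P_0\le cH_0$, and $p'u\le\Psi_p(u)\le\Psi_p(w)$. Therefore
\[
P(K,D)=P_0+p'(P_1-P_0)\le c\,(H_0+p'u)\le c\,\big(H_0+\Psi_p(w)\big).
\]
\end{itemize}
In both cases, \eqref{eq:rec} completes the induction.
\end{proof}

\section{Proof of Theorem \ref{thm:FK}}\label{sec:FK}

Fix $q\ge1$. We use the parameter $J=\log\frac p{1-p}$ and let it depend on the edge. For $\JJ\in\R^\calE$, let $\phi_{n,\JJ}$ be the probability measure on $\{0,1\}^{\calE_n}$ proportional to $q^{k_n(\omega)}\exp(\sum_{e\in\calE_n}\JJ_e\omega_e)$, and let
\[
\Theta_n(\JJ)=\phi_{n,\JJ}[0\leftrightarrow S_n].
\]
A real number $J$ is identified with the constant vector. We need three standard facts, for which we refer to \cite[Chapters 3 and 4]{Gri06}.
\begin{enumerate}
\item[(a)] The measure $\phi_{n,\JJ}$ is monotonic.
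\item[(b)] The derivative of $\phi_{n,\JJ}[f]$ in $\JJ_e$ is the covariance of $f$ and $\omega_e$. It is non-negative if $f$ is non-decreasing.
\item[(c)] Let $r\ge1$ and $|v|+r\le n$. Conditionally on any state of the other edges, the restriction of $\phi_{n,\JJ}$ to the ball of radius $r$ around $v$ is stochastically dominated by the wired measure in this ball with the same weights.
\end{enumerate}
In particular, $\Theta_n(\JJ)$ is non-decreasing in $\JJ$ and non-increasing in $n$. Moreover, by transitivity,
\begin{equation}\label{eq:arm}
\phi_{n,\JJ}[v\leftrightarrow S_n]\le\Theta_{n-|v|}(J)\qquad\text{if }\JJ\le J\text{ and }|v|<n.
\end{equation}

We first show how to gain a constant factor when the radius grows from $n$ to $n+m$. The parameters are lowered only inside $B_n$, at distance at least $m$ from the boundary.

\begin{lemma}\label{lem:step}
Let $m,n\ge1$, $J\in\R$, and let $\JJ\le J$ satisfy $\Theta_n(\JJ)\le1/8$. Define
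\[
\JJ'_e=\begin{cases}\JJ_e-8\,\Theta_{n+m-|e|}(J)&\text{if }e\in\calE_n,\\ \JJ_e&\text{otherwise.}\end{cases}
\]
Then $\Theta_{n+m}(\JJ')\le\frac23\,\Theta_n(\JJ)$.
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $\mu_s$ be the measure $\phi_{n+m,(1-s)\JJ+s\JJ'}$. Let $f$ and $g$ be the indicator functions of $\{0\leftrightarrow S_n\}$ and $\{0\leftrightarrow S_{n+m}\}$, let $O=\calE_{n+m}\setminus\calE_n$, and put
\[
a(s)=\mu_s[f],\qquad b(s)=\mu_s[g],\qquad w=\Theta_n(\JJ).
\]
Since $f$ depends only on $\calE_n$ and $g\le f$, facts (b) and (c) give
\begin{equation}\label{eq:order}
b(1)\le b(s)\le a(s)\le w\qquad\text{and}\qquad\mu_s[f\mid\omega_{|O}\equiv1]\le w.
\end{equation}

Consider the following decision tree. First reveal $O$. Then, as long as some unrevealed edge has an endpoint joined to $S_{n+m}$ by revealed open edges, reveal the first such edge in a fixed order. When the tree stops, it has found all the vertices joined to $S_{n+m}$, so it computes $g$. An edge of $\calE_n$ is revealed only if one of its endpoints is joined to $S_{n+m}$. By \eqref{eq:arm}, under $\mu_s$,
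\[
\forall e\in\calE_n,\quad\delta_e\le2\,\Theta_{n+m-|e|}(J).
\]
We have $\Cov_{\mu_s}(f,g)=b(s)(1-a(s))$. Fact (b), Proposition \ref{prop:osss} and \eqref{eq:order} now yield
\begin{align*}
-a'(s)&=8\sum_{e\in\calE_n}\Theta_{n+m-|e|}(J)\,\Cov_{\mu_s}(f,\omega_e)\\
&\ge4\Big(b(s)\big(1-a(s)\big)-\big(w-a(s)\big)\Big)\\
&\ge4\big(b(1)(2-w)-w\big)\ \ge\ \tfrac{15}2\,b(1)-4w.
\end{align*}
Integrating over $[0,1]$ and using $a(0)-a(1)\le w$, we obtain $\frac{15}{2}b(1)\le5w$, as claimed.
\end{proof}

Repeated use of Lemma \ref{lem:step} lowers the parameter of an edge by a sum of one-arm probabilities. The next lemma controls this sum. As in Menshikov's proof \cite{Men86}, we pass through growing scales with summable losses in the parameter.

\begin{lemma}\label{lem:sum}
If $\theta:=\Theta_m(J)\le1/8$, then $\sum_{j\ge1}\Theta_{jm}(J-60\theta)\le14\theta$.
\end{lemma}

\begin{proof}
We claim that, for all $r\ge1$ and $I\in\R$,
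\begin{equation}\label{eq:eight}
\Theta_r(I)\le t\le1/8\quad\Longrightarrow\quad\Theta_{8r}(I-56t)\le t/16.
\end{equation}
Indeed, for $k=1,\dots,7$, apply Lemma \ref{lem:step} with $(m,n,J)$ replaced by $(r,kr,I)$ and with $\JJ\equiv I-8(k-1)t$. Its hypothesis holds by monotonicity, and $\JJ'\ge I-8kt$. Hence
\[
\Theta_{(k+1)r}(I-8kt)\le\tfrac23\,\Theta_{kr}\big(I-8(k-1)t\big).
\]
This proves \eqref{eq:eight} because $(2/3)^7<1/16$.

Now use \eqref{eq:eight} successively with $r=8^im$ and $t=16^{-i}\theta$, for $i=0,1,\dots$ The total loss in the parameter is at most $56\theta\cdot\frac{16}{15}<60\theta$. So $\Theta_{8^im}(J-60\theta)\le16^{-i}\theta$ for all $i\ge0$, and
\[
\sum_{j\ge1}\Theta_{jm}(J-60\theta)\le\sum_{i\ge0}7\cdot8^i\cdot16^{-i}\theta=14\theta.\qedhere
\]
\end{proof}

The last step is the iteration with inhomogeneous parameters of \cite[Section 2]{Van22}, with Lemma \ref{lem:step} in place of the coupling used there.

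\begin{proof}[Proof of Theorem \ref{thm:FK}]
Let $J=\log\frac p{1-p}$ and $\theta=\Theta_m(J)=\theta^q_m(p)$. If $\theta>1/8$, the left-hand side of the theorem is $0$. If $n<m$, the result follows from monotonicity. So we assume that $\theta\le1/8$ and $n\ge m$.

Let $I=J-60\theta$ and $\JJ^0\equiv I$. Given $\JJ^i\le I$, let $\JJ^{i+1}$ be the vector provided by Lemma \ref{lem:step} with $(n,J,\JJ)$ replaced by $(n+im,I,\JJ^i)$. The lemma applies because $\Theta_{n+im}(\JJ^i)\le\theta\le1/8$. Thus
\[
\forall k\ge0,\quad\Theta_{n+km}(\JJ^k)\le(2/3)^k\,\Theta_n(I)\le(2/3)^k\,\theta_n^q(p).
\]
Fix an edge $e$, and let $i_0\ge0$ be the first index such that $|e|\le n+i_0m$. The parameter of $e$ does not change at the steps $i<i_0$. At a step $i\ge i_0$, it decreases by
\[
8\,\Theta_{n+(i+1)m-|e|}(I)\le8\,\Theta_{(i-i_0+1)m}(I).
\]
By Lemma \ref{lem:sum}, it follows that $\JJ^k\ge I-112\theta=J-172\theta$ for all $k$. Taking $k=\lfloor n/m\rfloor$, we get
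\[
\Theta_{2n}(J-172\theta)\le\Theta_{n+km}(\JJ^k)\le\frac32\,\frac{\theta_n^q(p)}{(3/2)^{n/m}}.
\]
Finally, $J-172\theta$ corresponds to the edge parameter $pe^{-172\theta}/(1-p+pe^{-172\theta})$, which is at least $p(1-172\theta)$.
\end{proof}

\section{Proof of Proposition \ref{prop:osss}}\label{sec:osss}

We adapt the interpolation of \cite{DRT19}. The difference is that the edges of $O$ are resampled in a single step, which is controlled by monotonicity.

Given an ordering $e=(e_1,\dots,e_N)$ of $E$ and $w\in[0,1]^N$, define $y=F_e(w)\in\{0,1\}^E$ recursively by
\[
y_{e_s}=1\quad\Longleftrightarrow\quad w_s>\mu\big[\omega_{e_s}=0\ \big|\ \omega_{e_r}=y_{e_r}\text{ for all }r<s\big].
\]
Since $\mu$ is monotonic, $F_e$ is non-decreasing. Since $\mu$ has full support, $w_s=1$ forces $y_{e_s}=1$. The following is a version of \cite[Lemma 2.1]{DRT19}.

\begin{lemma}\label{lem:law}
Let $(\calH_s)_{0\le s\le N}$ be a filtration and $\ee$ a random ordering of $E$. Suppose that, for each $s\ge1$, the edge $\ee_s$ is $\calH_{s-1}$-measurable, and that $W_s$ is $\calH_s$-measurable, uniform in $[0,1]$ and independent of $\calH_{s-1}$. Then $Y=F_\ee(W)$ has law $\mu$ and is independent of $\calH_0$.
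\end{lemma}

\begin{proof}
Fix $y\in\{0,1\}^E$, and let $M_s$ be the $\mu$-probability of $y$ given that the edges $\ee_1,\dots,\ee_s$ take the values they have in $Y$. The definition of $F$ makes $(M_s)$ a martingale for $(\calH_s)$, with $M_0=\mu[y]$ and $M_N=1_{Y=y}$. Hence $\Pro[Y=y\mid\calH_0]=\mu[y]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:osss}]
Let $U_1,\dots,U_N,V_1,\dots,V_N$ be independent and uniform in $[0,1]$, and let $\calU_t=\sigma(U_1,\dots,U_t)$. We construct $X$ and $\ee$ one edge at a time, so that $\ee$ is the ordering that the decision tree assigns to $X$, and $X=F_\ee(U)$. Let $\tau$ be the corresponding stopping time. Then $\ee_s$ and $\{\tau\ge s\}$ are $\calU_{s-1}$-measurable, and $X$ has law $\mu$ by Lemma \ref{lem:law}.

For $0\le t\le N$, let
\[
Y^t=F_\ee(W^t),\qquad\text{where}\quad W^t_s=\begin{cases}U_s&\text{if }t<s\le\tau,\\V_s&\text{otherwise.}\end{cases}
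\]
Lemma \ref{lem:law}, with $\calH_s=\sigma(U_1,\dots,U_{\max\{s,t\}},V_1,\dots,V_s)$, shows that
\begin{equation}\label{eq:indep}
Y^t\text{ has law }\mu\text{ and is independent of }\calU_t.
\end{equation}
In particular, $Y^N$ is independent of $X$. Also, $Y^0$ agrees with $X$ on the revealed edges, so $g(Y^0)=g(X)$. Write $\ell$ for the cardinality of $O$. Since $0\le g\le1$,
\begin{align}
\Cov_\mu(f,g)&=\E\big[g(X)\big(f(Y^0)-f(Y^N)\big)\big]\notag\\
&\le\E\big[\big(f(Y^0)-f(Y^\ell)\big)_+\big]+\sum_{t=\ell+1}^N\E\big[\big(f(Y^{t-1})-f(Y^t)\big)_+\big].\label{eq:split}
\end{align}

\noindent\textbf{First step: the edges of $O$.} The vectors $W^0$ and $W^\ell$ have the same coordinates of index $s>\ell$. Let
\[
Z=F_\ee(1,\dots,1,W^0_{\ell+1},\dots,W^0_N).
\]
Then $Z\ge Y^0$ and $Z\ge Y^\ell$. Moreover, $Z$ equals $1$ on $O=\{\ee_1,\dots,\ee_\ell\}$. Applying Lemma \ref{lem:law} on $E\setminus O$, with the filtration $\sigma(U_1,V_1,\dots,U_s,V_s)$ for $s\ge\ell$, we see that $Z$ has law $\mu[\,\cdot\mid\omega_{|O}\equiv1]$. Hence
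\begin{equation}\label{eq:outer}
\E\big[\big(f(Y^0)-f(Y^\ell)\big)_+\big]\le\E\big[f(Z)-f(Y^\ell)\big]=\mu[f\mid\omega_{|O}\equiv1]-\mu[f].
\end{equation}

\noindent\textbf{Second step: the other edges.} Let $t>\ell$. If $t>\tau$, then $Y^{t-1}=Y^t$. So we fix $e\notin O$ and work on the event
\[
\Gamma=\Gamma_{t,e}=\{t\le\tau,\ \ee_t=e\}\in\calU_{t-1}.
\]
On $\Gamma$, the vectors $W^{t-1}$ and $W^t$ differ only in their $t$-th coordinate. The configurations $Y^{t-1}$ and $Y^t$ are thus comparable, and they are equal if they agree at $e$. It follows that, on $\Gamma$,
\[
\big(f(Y^{t-1})-f(Y^t)\big)_+=f(Y^{t-1})\,Y_e^{t-1}-f(Y^t)\,Y_e^{t-1}.
\]
For the first term, \eqref{eq:indep} gives
\[
\E\big[1_\Gamma f(Y^{t-1})Y_e^{t-1}\big]=\Pro[\Gamma]\,\mu[f\omega_e].
\]
For the second term, let $\xi=1_\Gamma\,\E[Y_e^{t-1}\mid\calU_N]$. On $\Gamma$, the variable $Y_e^{t-1}$ is a function of $U_1,\dots,U_t$ and $V_1,\dots,V_{t-1}$, so $\xi$ is $\calU_t$-measurable. Given $\calU_N$, both $f(Y^t)$ and $Y_e^{t-1}$ are non-decreasing functions of the independent variables $V_s$. Harris' inequality, followed by two uses of \eqref{eq:indep}, gives
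\[
\E\big[1_\Gamma f(Y^t)Y_e^{t-1}\big]\ge\E\big[f(Y^t)\,\xi\big]=\mu[f]\,\E[\xi]=\mu[f]\,\Pro[\Gamma]\,\mu[\omega_e].
\]
Altogether,
\[
\E\big[1_{\Gamma_{t,e}}\big(f(Y^{t-1})-f(Y^t)\big)_+\big]\le\Pro[\Gamma_{t,e}]\,\Cov_\mu(f,\omega_e).
\]
We sum over $t>\ell$ and $e\notin O$, and use $\sum_{t>\ell}\Pro[\Gamma_{t,e}]=\delta_e$. Together with \eqref{eq:split} and \eqref{eq:outer}, this proves the proposition.
\end{proof}

\section{Optimality for Bernoulli percolation}\label{sec:trees}

Regular trees of large degree show that the thresholds in Theorem \ref{thm:main} and Corollary \ref{cor:alpha} cannot be lowered.

\begin{proposition}\label{prop:opt}
Let $b\ge2$ be an integer and let $\calG$ be the $(b+1)$-regular tree, for which $p_c=1/b$.
\begin{enumerate}
\item[(i)] If $0<\lambda<\frac b{b+1}$ and $p\in(p_c,1)$, then $u=-\lambda\log\pi_m(p)$ satisfies $\Psi_p(u)/u>p_c$ for all large $m$.
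\item[(ii)] If $0<\alpha<\frac{b-1}{2(b+1)}$, then there are $p\in(0,1)$ and $m\ge1$ such that $p\pi_m(p)^\alpha>p_c$.
\item[(iii)] As $p\downarrow p_c$, we have $\theta(p)\sim\frac{b+1}b\cdot\frac{2(p-p_c)}{p_c(1-p_c)}$.
\end{enumerate}
\end{proposition}

Letting $b\to\infty$, we see that exponential decay can fail for any given $\lambda<1$ in Theorem \ref{thm:main}, and for any given $\alpha<1/2$ in Corollary \ref{cor:alpha}. Likewise, the constant $2$ in the second bound of \eqref{eq:slope} is the best one that holds for all graphs.

\begin{proof}
Let $p\in(p_c,1)$ and $u_*=-\log(1-\vartheta_b(p))$. The equation defining $\vartheta_b$ reads $\Psi_p(u_*)/u_*=p_c$. Each of the $b+1$ neighbours of $0$ is the root of a $b$-ary tree, so $1-\theta(p)=(1-p\vartheta_b(p))^{b+1}$. Equivalently,
\begin{equation}\label{eq:tree}
\lim_{m\to\infty}\big(-\log\pi_m(p)\big)=-\log\big(1-\theta(p)\big)=\frac{b+1}b\,u_*.
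\end{equation}
In the setting of (i), we thus have $u<u_*$ for large $m$, and (i) follows because $\Psi_p(u)/u$ is strictly decreasing.

As $p\downarrow p_c$, we have $u_*\to0$, and the expansion in \eqref{eq:psi} gives $u_*\sim\frac{2(p-p_c)}{p_c(1-p_c)}$. With \eqref{eq:tree}, this proves (iii). It also shows that
\[
\frac{\log(p/p_c)}{-\log(1-\theta(p))}\longrightarrow\frac{1-p_c}2\cdot\frac b{b+1}=\frac{b-1}{2(b+1)}.
\]
So in the setting of (ii), $p(1-\theta(p))^\alpha>p_c$ for $p$ close enough to $p_c$, and it remains to take $m$ large.
\end{proof}

\begin{remark}
The factor $\frac{b+1}b$ only comes from the extra edge at the root, and it can be removed. On a general graph $\calG$, let
\[
\hat\theta_n(p)=\max_{e\ni0}\Pro_p[0\leftrightarrow S_n\off\{e\}]\qquad\text{and}\qquad\hat\theta(p)=\lim_{n\to\infty}\hat\theta_n(p).
\]
The middle term of \eqref{eq:union} is at most $\hat\theta_n(p')$, so Lemma \ref{lem:ind} holds with $c=\hat\theta_n(p')/u$. Applying it to $K=\{0\}$ and $D=\{e\}$ with $e\ni0$, we obtain Theorem \ref{thm:main} with $\hat\theta_n$ and $1-\hat\theta_m$ in place of $\theta_n$ and $\pi_m$. Since $\hat\theta$ and $\theta$ vanish together, the proof of Theorem \ref{thm:sharp} then gives
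\[
\forall p\in(p_c,1),\quad1-\hat\theta(p)\le\big(1-p\hat\theta(p)\big)^{1/p_c}.
\]
This is an equality on every regular tree of degree at least $3$, for every $p\in(p_c,1)$.
\end{remark}

\footnotesize

\begin{thebibliography}{OSSS05}

\bibitem[AB87]{AB87}
M.~Aizenman and D.~J. Barsky.
Sharpness of the phase transition in percolation models.
\emph{Comm. Math. Phys.}, 108:489--526, 1987.

\bibitem[CC87]{CC87}
J.~T. Chayes and L.~Chayes.
The mean field bound for the order parameter of Bernoulli percolation.
In \emph{Percolation Theory and Ergodic Theory of Infinite Particle Systems}, pages 49--71. Springer, 1987.

\bibitem[DRT19]{DRT19}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion.
Sharp phase transition for the random-cluster and Potts models via decision trees.
\emph{Ann. of Math.}, 189:75--99, 2019.

\bibitem[DT16]{DT16}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model.
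\emph{Comm. Math. Phys.}, 343:725--745, 2016.

\bibitem[DT17]{DT17}
H.~Duminil-Copin and V.~Tassion.
A new proof of the sharpness of the phase transition for Bernoulli percolation on $\Z^d$.
\emph{Enseign. Math.}, 62:199--206, 2017.

\bibitem[EGPS25]{EGPS25}
D.~van Engelenburg, C.~Garban, R.~Panis and F.~Severo.
One-arm exponents of high-dimensional percolation revisited.
arXiv:2510.21595, 2025.

\bibitem[Gri06]{Gri06}
G.~Grimmett.
\emph{The Random-Cluster Model}. Springer, 2006.

\bibitem[Ham57]{Ham57}
J.~M. Hammersley.
Percolation processes: lower bounds for the critical probability.
\emph{Ann. Math. Statist.}, 28:790--795, 1957.

\bibitem[Hut20]{Hut20}
T.~Hutchcroft.
New critical exponent inequalities for percolation and the random cluster model.
\emph{Probab. Math. Phys.}, 1:147--165, 2020.

\bibitem[Men86]{Men86}
M.~V. Menshikov.
Coincidence of critical points in percolation problems.
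\emph{Soviet Math. Dokl.}, 33:856--859, 1986.

\bibitem[OSSS05]{OSSS05}
R.~O'Donnell, M.~Saks, O.~Schramm and R.~A. Servedio.
Every decision tree has an influential variable.
In \emph{46th IEEE Symposium on Foundations of Computer Science}, pages 31--39, 2005.

\bibitem[Van22]{Van22}
H.~Vanneuville.
Sharpness of Bernoulli percolation via couplings.
arXiv:2201.08223, 2022.

\bibitem[Van23]{Van23}
H.~Vanneuville.
Exponential decay of the volume for Bernoulli percolation: a proof via stochastic comparison.
arXiv:2304.12110, 2023.

\end{thebibliography}

\end{document}
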